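# Harmonic one-forms and the mass of 3-manifolds of arbitrary topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Miao and Tsang proved a lower bound for the mass of an asymptotically flat 3-manifold with a fill-in, assuming that the glued manifold contains no non-separating spheres. We show that their bound is false without this assumption. We then remove the assumption by replacing the differential of a harmonic function with a closed one-form having suitable periods. The resulting inequality integrates over the whole manifold. It holds for initial data sets of arbitrary topology, with arbitrary compact boundary and distributional curvature, and without any energy condition. We also prove a version with arbitrary ends.

## 1. Introduction

### 1.1. Previous results

Building on Stern's level set identity [St], Bray, Kazaras, Khuri and Stern [BKKS] proved
$$16\pi m\ge\int_{M_{\rm ext}}\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big).$$
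Here $u$ is an asymptotically linear harmonic function, and $M_{\rm ext}$ is the exterior region, which is diffeomorphic to $\mathbb R^3$ minus balls.

Hirsch, Miao and Tsang [HMT, Theorem 1.2] considered the union $N$ of an asymptotically flat manifold with boundary $\Sigma$ and a fill-in $\Omega$ of $\Sigma$. They proved
$$16\pi m\ge\int_N\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big)+2\int_\Sigma(H_\Omega-H)|\nabla u|,\tag{1}$$
provided that $N$ contains no non-separating 2-spheres.

Hirsch, Kazaras and Khuri [HKK] proved a spacetime version of the inequality of [BKKS], and Tsang [Ts] extended it to data with corners. Both results concern a region with weakly trapped boundary and $H_2(M_{\rm ext},\partial M_{\rm ext};\mathbb Z)=0$. For smooth data satisfying the dominant energy condition, [HKK] constructs such a region using marginally trapped surfaces, covering spaces and the Poincaré conjecture. The region need not be a subset of the original manifold. To my knowledge these are the strongest known inequalities of this type.

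Positivity of the mass itself is known without homological hypotheses. This includes corners [Mi, KKL, JW], rough metrics [LL, LeF] and arbitrary ends [LUY]. Witten's formula [W] also integrates over the whole manifold, but it uses an energy condition to construct the spinor. Our subject is the quantitative inequality (1).

### 1.2. Setting

Let $M$ be a connected oriented 3-manifold with compact, possibly empty, boundary and a distinguished end $\mathcal E\cong\{r=|x|>1\}\subset\mathbb R^3$. An *initial data set* consists of a metric $g\in W^{1,p}_{\rm loc}$ and a symmetric tensor $k\in L^p_{\rm loc}$, where $3<p<\infty$. Both are assumed smooth near $\overline{\mathcal E}$ and near $\partial M$. Put
$$K=\operatorname{tr}k,\qquad \Pi=k-Kg,\qquad \mu=\tfrac12(R+K^2-|k|^2),\qquad J=\operatorname{div}\Pi .$$
On $\mathcal E$ we assume, for some $q\in(\frac12,1)$ and $\gamma\in(0,1)$, that
$$g-\delta\in C^{1,\gamma}_{-q},\qquad k\in C^{0,\gamma}_{-1-q},\qquad \mu,J\in L^1 .$$
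This decay follows from that assumed in any of [BKKS, HMT, HKK, Ts]. Let $E$ and $P$ be the ADM energy and momentum of $\mathcal E$.

A *spacetime harmonic form with direction* $a\in S^2$ is a one-form $\alpha\in W^{1,p}_{\rm loc}(\operatorname{int}M)$ such that
$$d\alpha=0,\qquad \operatorname{div}\alpha+K|\alpha|=0,\qquad \alpha-a\cdot dx=O_1(r^{-q})\ \text{ on }\mathcal E .$$
Its local primitives are the spacetime harmonic functions of [HKK]. Define
$$\mathcal I(\alpha)=\int_{\{\alpha\ne0\}}\frac{\big|\nabla\alpha+|\alpha|k\big|^2}{|\alpha|},\qquad \mathcal M(\alpha)=\int_M\big(\mu|\alpha|+\langle J,\alpha\rangle\big).$$

Where the data are not smooth, $\mathcal M$ is understood distributionally, as in [LL]. In a chart, $\mu\sqrt{\det g}$ and $J^j\sqrt{\det g}$ have the form $\partial_iA^i+B$. Here $A$ is linear and $B$ is quadratic in $(\partial g,k)$, with coefficients depending smoothly on $g$. These expressions act on compactly supported $W^{1,p}$ functions by one integration by parts.

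For example, let two smooth data sets be glued along a closed surface $\Sigma$, with unit normal $\nu$ pointing from the $-$ side to the $+$ side. In Fermi coordinates $R=-2\partial_\nu H$ up to bounded terms, so $\Sigma$ contributes to $\mathcal M(\alpha)$ the term
$$\int_\Sigma\big[(H_--H_+)|\alpha|-(\Pi_--\Pi_+)(\nu,\alpha)\big].\tag{2}$$

On each component of $\partial M$ choose a sign $\sigma=\pm1$, and put $\theta=H+\sigma\operatorname{tr}_{\partial M}k$. Here $H=\operatorname{div}_{\partial M}\nu$, with $\nu$ pointing into $M$.

Finally, let $V\subset H^1(M;\mathbb R)$ be the span of the classes $[S]$ dual to cooriented embedded 2-spheres. Thus $V=0$ exactly when every sphere separates.

### 1.3. New results

**Theorem A.** *Suppose $M\setminus\mathcal E$ is compact. For every $a\in S^2$ there is a spacetime harmonic form $\alpha$ with direction $a$, with $|\alpha|^{1/2}\in W^{1,2}$ near $\partial M$, such that*
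$$16\pi(E+a\cdot P)\ \ge\ \mathcal I(\alpha)+2\mathcal M(\alpha)-2\int_{\partial M}\theta|\alpha| .\tag{3}$$
*Moreover:*

*(i) If $\partial M=\emptyset$, one can take $[\alpha]\in V$.*

*(ii) If $\partial M=\emptyset$ and $K=0$, there is exactly one harmonic form with direction $a$ that has $[\alpha]\in V$ and zero flux through every embedded sphere. It depends linearly on $a$ and satisfies (3).*

Taking $k=0$ and using (2) gives the following.

**Corollary.** *Let $N$ be the oriented manifold obtained by gluing a smooth one-ended asymptotically flat 3-manifold with boundary $\Sigma$ to any smooth fill-in $\Omega$. The harmonic form of Theorem A(ii) satisfies*
$$16\pi m\ge\int_N\Big(\frac{|\nabla\alpha|^2}{|\alpha|}+R|\alpha|\Big)+2\int_\Sigma(H_\Omega-H)|\alpha| .$$

This form is continuous across $\Sigma$. It is smooth up to $\Sigma$ from both sides, by the local regularity result [HMT, Proposition 3.1] applied to its primitives. If every sphere separates, then $\alpha=du$ and we recover (1).

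Likewise, if $H_2(M,\partial M;\mathbb Z)=0$, then $\alpha$ is exact, and (3) takes the form of the inequalities in [HKK, Ts]. We do not assert a boundary condition for $\alpha$ on $\partial M$.

**Theorem B.** *Let $M$ be complete and without boundary. Let $M_0\supset\mathcal E$ be a closed smooth domain with $M_0\setminus\mathcal E$ compact. Suppose the data are smooth near $\overline{M\setminus M_0}$ and satisfy $\mu\ge|J|$ on $M\setminus M_0$. Suppose also that $K$ does not change sign on any component of $M\setminus M_0$ that is not an asymptotically flat end. Then for every $a\in S^2$ there is a spacetime harmonic form on $M$ with direction $a$ such that*
$$16\pi(E+a\cdot P)\ge\mathcal I(\alpha)+2\mathcal M(\alpha).$$

In particular, every complete oriented 3-manifold with $R\ge0$ and an asymptotically flat end carries a harmonic form with direction $a$ such that $16\pi m\ge\int_M(|\nabla\alpha|^2/|\alpha|+R|\alpha|)$. The other ends may be arbitrary.

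The passage from functions to forms is necessary.

**Theorem C.** *There are smooth, complete, scalar-flat, asymptotically flat metrics $g_\rho$ on $\mathbb R^3\#(S^1\times S^2)$, with masses $0<m_\rho\le8\rho$, that have the following property. If $u_\rho$ is the harmonic function asymptotic to $a\cdot x$, then*
$$\liminf_{\rho\to0}\int\frac{|\nabla^2u_\rho|^2}{|\nabla u_\rho|}\ge c|a_3|,$$
*where $c>0$ is universal.*

Take $\Sigma$ to be a large coordinate sphere in these examples. Then (1) fails without its topological hypothesis, even if $16\pi$ is replaced by any other constant. After rotating the chart, it fails for all three coordinate functions.

The proof of Theorem A has two main steps. Section 3 uses Brouwer's theorem to choose the periods of $\alpha$ so that the singular foliation $\ker\alpha$ has no spherical leaves. Section 4 proves (3) for such forms by averaging Gauss–Bonnet over an abelian cover. Once arbitrary topology is allowed, boundaries can be filled in and other ends cut off (Section 5). No minimal or marginally trapped surfaces are constructed, and no spinors are used.

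## 2. Analytic preliminaries

Rotate the chart so that $a=e_3$, and put $\varepsilon=2q-1\in(0,1)$. Write $M_s=M\setminus\{r>s\}$.

We use the standard weighted theory of the Laplacian on a smooth asymptotically flat manifold [B, LP]. The map $\Delta:C^{2,\gamma}_\tau\to C^{0,\gamma}_{\tau-2}$ is an isomorphism for $-1<\tau<0$. For $0<\tau<1$ it is onto, and its kernel consists of the constants.

Extend the data on $\mathcal E$ to $\mathbb R^3$ and apply this theory. We obtain a function $v$ on $\mathcal E$ with
$$\Delta v=-K,\qquad v-x^3\in C^{2,\gamma}_{1-q}.$$
Then $\Delta v+K|\nabla v|=O(r^{-2-\varepsilon})$. Extend $v$ smoothly to $M$. After shrinking $\mathcal E$ and rescaling, we may assume
$$\Delta r^{-\varepsilon}+|K||\nabla r^{-\varepsilon}|\le-cr^{-2-\varepsilon}\quad\text{on }\mathcal E .\tag{4}$$
We call a constant an *end constant* if it depends only on the data on $\mathcal E$ and on $v|_{\mathcal E}$.

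A local primitive $u$ of a spacetime harmonic form solves $g^{ij}\partial_{ij}u+B^i\partial_iu=0$, with $|B|\le C(|\partial g|+|k|)$. The interior $W^{2,p}$ estimate [GT, Theorem 9.11] and interpolation, using $p>3$, give
$$\|\alpha\|_{W^{1,p}(O')}\le C\|\alpha\|_{L^2(O)}\qquad(O'\Subset O\Subset\operatorname{int}M).\tag{5}$$
The constant is uniform along sequences of data that converge in $W^{1,p}\times L^p$.

**Lemma 1.** *Suppose $\Delta u+K|\nabla u|=0$ on $\mathcal E$ and $u-v\to0$ at infinity. Put $\Lambda=\|du\|_{L^2(\{2<r<4\})}$. Then, with an end constant $C$,*
$$|u-v|+r|\partial(u-v)|\le C(1+\Lambda)r^{-\varepsilon}\qquad(r\ge4).\tag{6}$$
*Moreover, $\alpha=du$ satisfies*
$$|\alpha-dx^3|+r|\partial\alpha|\le C'r^{-q}\qquad(r\ge5),\tag{7}$$
*where $C'$ depends only on the end and on an upper bound for $\Lambda$.*

*Proof.* The function $w=u-v$ satisfies $|\Delta w|\le|K||\nabla w|+Cr^{-2-\varepsilon}$. By (5), $|\nabla w|\le C(1+\Lambda)$ on $\{r=3\}$.

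Let $A$ be a large multiple of $1+\Lambda$. The functions $\pm w-Ar^{-\varepsilon}$ have positive radial derivative on $\{r=3\}$. By (4), they have no local maximum in $\{r>3\}$. They tend to zero at infinity, so they are nonpositive.

Scaled interior $W^{2,s}$ estimates, with $s$ large, now bound $w$ in $C^{1,\gamma}_{-\varepsilon}(\{r\ge4\})$ by $C(1+\Lambda)$. This gives (6). Finally, $\Delta w=-K(|\nabla u|-1)$ is bounded in $C^{0,\gamma}_{-2-\varepsilon}$, and Schauder estimates give (7). ∎

**Lemma 2.** *Let $(g_j,k_j)$ be data on domains exhausting $\operatorname{int}M$. Suppose they equal $(g,k)$ on $\mathcal E$ and converge to $(g,k)$ in $W^{1,p}_{\rm loc}\times L^p_{\rm loc}$. Let $\alpha_j$ be spacetime harmonic forms for these data that are bounded in $L^2_{\rm loc}(\operatorname{int}M)$ and satisfy (7) uniformly.*

*Then a subsequence converges, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, to a spacetime harmonic form $\alpha$, and $\mathcal I(\alpha)\le\liminf\mathcal I(\alpha_j)$. The pairings $\mathcal M(\alpha_j)$, localized by a smooth cutoff, converge whenever the cutoff is supported in the union of $\mathcal E$ and a compact subset of $\operatorname{int}M$.*

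*Proof.* Convergence follows from (5), and the equations pass to the limit. The functions $|\alpha_j|$ also converge locally uniformly and weakly in $W^{1,p}_{\rm loc}$.

The coefficients $A^i$ and $B$ defining $\mathcal M$ converge strongly in $L^p_{\rm loc}$ and $L^{p/2}_{\rm loc}$ respectively. On $\mathcal E$ dominated convergence applies. This proves the last claim.

For $\delta>0$, the tensors $(\nabla\alpha_j+|\alpha_j|k_j)/(|\alpha_j|+\delta)^{1/2}$ converge weakly in $L^2_{\rm loc}$. Their squared norms are at most $\mathcal I(\alpha_j)$, because $\nabla\alpha_j=0$ a.e. on $\{\alpha_j=0\}$. Use lower semicontinuity on compact sets, then let $\delta\to0$ and exhaust $\operatorname{int}M$. ∎

## 3. Choosing the periods

In Sections 3 and 4 the data are smooth, $\partial M=\emptyset$, and $M\setminus\mathcal E$ is compact.

Local primitives of spacetime harmonic forms are then $C^{2,\gamma}$. Since $K|\alpha|$ is locally Lipschitz, they lie in $W^{3,s}_{\rm loc}$ for every $s<\infty$. They are smooth where $\alpha\ne0$.

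A *spherical leaf* of $\alpha$ is an embedded 2-sphere $S$ along which $\alpha\neq0$ and $TS=\ker\alpha$. We coorient it by $\alpha$. Distinct spherical leaves are disjoint.

**Proposition 3.** *There is a spacetime harmonic form $\alpha$ with direction $e_3$ and $[\alpha]\in V$ that has no spherical leaf. It satisfies (7) and*
$$\|\zeta\alpha\|_{L^2}\le C\big(\|\nabla\zeta\|_{L^2}+\|K\zeta\|_{L^2}\big)\quad\text{for all }\zeta\in C_c^\infty(\operatorname{int}M_6).\tag{8}$$
*The constants in both estimates are end constants.*

### Step 1. A solution in each class

The end is simply connected. We can therefore choose smooth closed representatives $\eta_h$ of the classes $h\in V$ that depend linearly on $h$ and vanish on $\mathcal E$.

We claim that for each $h$ there is a unique function $w_h$, tending to zero at infinity, such that
$$\alpha_h=dv+\eta_h+dw_h$$
is spacetime harmonic. We also claim that $h\mapsto\alpha_h$ is continuous into $C^0_{\rm loc}$.

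Let $b>0$ be smooth on $M$ and equal to $r^{-2-\varepsilon}$ on $\mathcal E$. Solve $\Delta\varphi=-b$ with $0<\varphi=O(r^{-\varepsilon})$, and put $\Phi=1-e^{-N\varphi}$. Since $K^2\le Cb$, for a large constant $N$ we have
$$\Delta\Phi+|K||\nabla\Phi|\le Ne^{-N\varphi}\Big(-b+\frac{K^2}{4N}\Big)\le-cb .$$
Suppose $w$ vanishes on $\partial M_s$, or is defined on $M$ and tends to zero at infinity. Considering an interior maximum of $\pm w-A'\Phi$ with $A'>A/c$ shows that
$$|\Delta w|\le|K||\nabla w|+Ab\quad\Longrightarrow\quad|w|\le(A/c)\Phi .\tag{9}$$

Put $\beta=dv+\eta_h$, so that $\big|\operatorname{div}\beta+K|\beta|\big|\le C_hb$. For $t\in[0,1]$, consider the problem
$$\Delta w=-t\big(\operatorname{div}\beta+K|\beta+dw|\big)\ \text{ on }M_s,\qquad w|_{\partial M_s}=0 .$$
By (9), every solution satisfies $|w|\le C_h\Phi$. By $W^{2,p}$ estimates and interpolation, the solutions are bounded in $C^1(M_s)$. The Leray–Schauder theorem in $C^1(M_s)$ gives a solution for $t=1$. Letting $s\to\infty$ produces $w_h$, and Lemma 1 gives the required asymptotics.

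The difference $w_h-w_{h'}$ satisfies the hypothesis of (9) with $A=C|h-h'|$. Together with interior estimates, this proves uniqueness and continuity.

### Step 2. A priori bounds

Call $h\in V$ *admissible* if there are finitely many distinct spherical leaves $S_j$ of $\alpha_h$ and numbers $c_j\ge0$ such that
$$h+\sum_jc_j[S_j]=0 .\tag{10}$$
The class $0$ is admissible, by taking the empty sum.

We claim that there is an end constant $C_0$ such that (10) implies
$$c_j\le2C_0,\qquad \Lambda:=\|\alpha_h\|_{L^2(\{2<r<4\})}\le C_0,\tag{11}$$
and that (10) also implies (8). Write $\alpha=\alpha_h$, and put $u=v+w_h$ on $\mathcal E$. All constants in the proof of this claim are end constants.

*Location of the leaves.* Let $\rho=C_1(1+\Lambda)^{1/(1+\varepsilon)}$, with $C_1\ge6$ large. By (6),
$$|du-dx^3|_\delta\le\tfrac1{10}\ \text{ on }\{r\ge\rho\},\qquad |u|\le C\rho\ \text{ on }\{r=2\rho\}.$$
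In $\{r\ge\rho\}$ the leaves are therefore local graphs over $x'=(x^1,x^2)$, of slope at most $1/9$.

Start at a point with $r\ge2\rho$, and move within its leaf so that $x'$ moves radially outward. The quantity $|x'|+|x^3|$ increases. Hence the path stays in $\{r\ge\sqrt2\rho\}$ and continues to infinity. It follows that every $S_j$ lies in the interior of $M_{2\rho}$.

*A primitive with positive jumps.* In a thin tubular neighborhood of $S_j$, let $\chi_j$ be a smooth function passing from $0$ on the negative side to $1$ on the positive side. Let $\mathbf 1_j$ be the indicator function of the positive side. Extend $d\chi_j$ and $\mathbf 1_j-\chi_j$ by zero.

By (10), $\eta_h+\sum c_jd\chi_j=d\xi$. Since $M$ has one end, we may take $\xi$ compactly supported. Set
$$U=v+w_h+\xi+\sum_jc_j(\mathbf 1_j-\chi_j).$$
Then $dU=\alpha$ away from the $S_j$, and $U$ jumps by $c_j$ across $S_j$ in the direction of $\alpha$. Also $U=u$ on $\{r\ge2\rho\}$.

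Cut $M_{2\rho}$ along the $S_j$. On each piece $\Delta U+K|\nabla U|=0$, so the supremum of $U$ is attained on the boundary of some piece. It is not attained on either side of an $S_j$. Indeed, the positive side carries the larger value, and from there $U$ increases strictly in the direction of $\alpha$. The same reasoning applies to the infimum. Hence
$$\sup_{M_{2\rho}}|U|\le\max_{\{r=2\rho\}}|u|\le C\rho .\tag{12}$$

*Energy estimate.* Let $\zeta\in C_c^\infty(\operatorname{int}M_6)$. Integrating $\operatorname{div}(\zeta^2U\alpha)$ over the pieces gives
$$\int\zeta^2|\alpha|^2+\sum_jc_j\int_{S_j}\zeta^2|\alpha|=\int U\big(K\zeta^2|\alpha|-2\zeta\langle\nabla\zeta,\alpha\rangle\big).$$
The sum on the left is nonnegative. By (12) and Cauchy–Schwarz,
$$\|\zeta\alpha\|_{L^2}\le C\rho\big(\|\nabla\zeta\|_{L^2}+\|K\zeta\|_{L^2}\big).\tag{13}$$

Choose $\zeta$ supported in $\{1<r<6\}$ and equal to $1$ on $\{2<r<4\}$. Then $\Lambda\le C(1+\Lambda)^{1/(1+\varepsilon)}$. Thus $\Lambda$ and $\rho$ are bounded by end constants. Now (12) bounds the jumps $c_j$, and (13) becomes (8). This proves the claim.

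The cohomology class of a closed form is controlled by its $L^2$ norm on $M_2$, as one sees by pairing with finitely many compactly supported closed 2-forms. By (8), the admissible classes therefore form a bounded set. Let $\mathcal A\subset V$ be its closure, which is compact and nonempty. By continuity and Lemma 1, the estimates (7) and (8) hold with end constants for every $h\in\mathcal A$.

### Step 3. The fixed point argument

Suppose that $\alpha_h$ has a spherical leaf for every $h\in\mathcal A$.

Spherical leaves persist under small changes of $h$. Indeed, a tubular neighborhood of a sphere is simply connected, so the forms $\alpha_h$ have primitives there. These primitives vary continuously in $C^1$, and the implicit function theorem gives a nearby spherical leaf in the same class.

We can thus cover $\mathcal A$ by open sets $O_1,\dots,O_l\subset V$ and choose $s_1,\dots,s_l\in V$ so that $\alpha_h$ has a spherical leaf of class $s_j$ whenever $h\in O_j$. Choose nonnegative functions $\lambda_j\in C_c(O_j)$ with $\sum\lambda_j\ge1$ on $\mathcal A$.

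Fix $t>2lC_0$. The map
$$V\to V,\qquad h\mapsto-t\sum_j\lambda_j(h)s_j,$$
is continuous and bounded. By Brouwer's theorem it has a fixed point $h$.

After combining any repeated leaves, the fixed point equation is a relation of the form (10). So $h$ is admissible, and in particular $\sum\lambda_j(h)\ge1$. But (11) gives $t\lambda_j(h)\le2C_0$ for every $j$. Hence $t\le2lC_0$, a contradiction.

Therefore some $h\in\mathcal A$ gives a form without spherical leaves. This proves Proposition 3. ∎

## 4. The inequality for forms without spherical leaves

**Proposition 4.** *If a spacetime harmonic form $\alpha$ with direction $e_3$ has no spherical leaf, then*
$$16\pi(E+P_3)\ge\mathcal I(\alpha)+2\mathcal M(\alpha).$$

On $\mathcal E$ write $\alpha=du$, with $u=x^3+O_2(r^{1-q})$. Then $(x^1,x^2,u)$ is a coordinate system near infinity. For large $L$, let $D\subset M$ be the compact region enclosed by the boundary of the cylinder $\{|x'|\le L,\ |u|\le L\}$. Its lateral boundary is foliated by the circles $C_t=\{|x'|=L,\ u=t\}$.

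Where $\alpha\ne0$, put $n=\alpha/|\alpha|$. Let $G$ and $A$ denote the Gauss curvature and second fundamental form of the leaves. On $D$ we have
$$|A|\le\frac{|\nabla\alpha|}{|\alpha|},\qquad |G|\le C+|A|^2.\tag{14}$$
In Steps 1 and 2, constants may depend on $D$ and $\alpha$.

### Step 1. The local identity

This computation is due to [St, HKK]; see also [BS]. Write $\alpha_{nn}=\nabla\alpha(n,n)$. On $\{\alpha\ne0\}$, the Bochner formula and the Gauss equation read
$$|\alpha|\Delta|\alpha|=|\nabla\alpha|^2-|\nabla|\alpha||^2+\operatorname{Ric}(\alpha,\alpha)+\langle\alpha,\nabla\operatorname{div}\alpha\rangle,$$
$$2\operatorname{Ric}(\alpha,\alpha)=(R-2G)|\alpha|^2+(\operatorname{div}\alpha-\alpha_{nn})^2-\big(|\nabla\alpha|^2-2|\nabla|\alpha||^2+\alpha_{nn}^2\big).$$
Combining them gives
$$2\operatorname{div}\big(\nabla|\alpha|-(\operatorname{div}\alpha)n\big)=\frac{|\nabla\alpha|^2-(\operatorname{div}\alpha)^2}{|\alpha|}+(R-2G)|\alpha| .$$
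Set
$$Y=\nabla|\alpha|-(\operatorname{div}\alpha)n+\Pi(\alpha)=\nabla|\alpha|+k(\alpha).$$
Since $\operatorname{div}(\Pi(\alpha))=\langle J,\alpha\rangle+\langle k,\nabla\alpha\rangle+K^2|\alpha|$, we obtain
$$2\operatorname{div}Y=\mathfrak e-2G|\alpha|,\qquad \mathfrak e:=\frac{|\nabla\alpha+|\alpha|k|^2}{|\alpha|}+2\mu|\alpha|+2\langle J,\alpha\rangle .\tag{15}$$

To handle the zero set, let $f_\delta=(|\alpha|^2+\delta)^{1/2}$. A trace-free symmetric $3\times3$ matrix $S$ satisfies $|Sn|^2\le\frac23|S|^2$ for every unit vector $n$. Since $|\operatorname{div}\alpha|\le C|\alpha|$, it follows that
$$|\nabla f_\delta|^2\le\tfrac34|\nabla\alpha|^2+C|\alpha|^2.$$
As $\operatorname{div}\alpha$ is Lipschitz on $D$, Bochner's formula gives
$$\Delta f_\delta=\frac{|\nabla\alpha|^2-|\nabla f_\delta|^2+\operatorname{Ric}(\alpha,\alpha)+\langle\alpha,\nabla\operatorname{div}\alpha\rangle}{f_\delta}\ge\frac{|\nabla\alpha|^2}{4f_\delta}-C\quad\text{a.e.},$$
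with $C$ independent of $\delta$.

Integrate over $D$ and let $\delta\to0$. This shows that $|\nabla\alpha|^2/|\alpha|\in L^1(D)$, and so $G|\alpha|\in L^1(D)$ by (14). Here and below, such integrands are set to zero on $\{\alpha=0\}$.

Both $\Delta f_\delta$ and $\operatorname{div}(k(\alpha))$ vanish a.e. on $\{\alpha=0\}$. Fatou's lemma applied to $\Delta f_\delta\ge-C$, together with (15), therefore gives
$$\int_D\mathfrak e\le2\int_{\partial D}\langle Y,\nu\rangle+2\int_DG|\alpha|,\tag{16}$$
where $\nu$ is the outward normal.

### Step 2. Averaged Gauss–Bonnet

Let $\kappa$ denote geodesic curvature within a leaf. We claim that
$$\int_DG|\alpha|\le\mathcal B:=\int_{-L}^L\Big(2\pi-\int_{C_t}\kappa\Big)dt .\tag{17}$$
This is in the spirit of Connes' Gauss–Bonnet theorem for measured foliations [C]. We give a direct proof that allows degenerate zeros.

Choose smooth closed forms $\omega_1,\dots,\omega_b$ that vanish on $\mathcal E$ and represent a basis of $H^1(M;\mathbb Z)$. Their periods define a covering $\widetilde D\to D$ with deck group $\mathbb Z^b$. Their primitives form a proper map $F:\widetilde D\to\mathbb R^b$ with $F(z\cdot x)=F(x)+z$. The lift of $\alpha$ is exact, say equal to $d\tilde u$. Each boundary component of $\widetilde D$ is a copy of $\partial D$, and $F$ is constant near it.

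Fix a nonnegative $\chi\in C_c^\infty(\mathbb R^b)$ with integral one, and put $\phi=N^{-b}\chi(F/N)$. If $b=0$, put $\phi=1$. By Riemann sums, uniformly in $x$ as $N\to\infty$,
$$\sum_z\phi(z\cdot x)\to1,\qquad \sum_z\big(|\nabla\phi|+|\nabla^2\phi|\big)(z\cdot x)=O(N^{-1}).\tag{18}$$

Sard's theorem holds for $W^{3,s}_{\rm loc}$ functions of three variables when $s>3$ [dP]. So for almost every $t$, the set $\Sigma_t=\{\tilde u=t\}$ is a smooth properly embedded surface on which $d\tilde u\neq 0$. Its boundary consists of lifts of the circles $C_{t'}$.

No component of $\Sigma_t$ is a sphere. To see this, note that the deck translates of a closed component are equal to it or disjoint from it. Its stabilizer in $\mathbb Z^b$ is finite, hence trivial. A spherical component would thus project to a spherical leaf of $\alpha$.

Fix such a $t$. For almost every $s>0$, the set $Q=\Sigma_t\cap\{\phi\ge s\}$ is a compact oriented surface. Its boundary consists of some whole circles of $\partial\Sigma_t$ and the closed curves $\Gamma=\Sigma_t\cap\{\phi=s\}$. No component of $Q$ is a sphere, so its Euler characteristic is at most the number of its boundary circles. By Gauss–Bonnet,
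$$\int_QG\le\sum_{\ell\subset Q\cap\partial\Sigma_t}\Big(2\pi-\int_\ell\kappa\Big)+2\pi\,\#\pi_0(\Gamma)+\int_\Gamma|\kappa|,\tag{19}$$
where $\ell$ runs over boundary circles.

Embed a neighborhood of $D$ isometrically in a Euclidean space, and apply Fenchel's theorem to the projections of the components of $\Gamma$. This gives
$$2\pi\,\#\pi_0(\Gamma)\le\int_\Gamma\big(|\kappa|+|A|+C\big),$$
with $C$ independent of $N$, $s$ and $t$. Since $\Gamma$ is a level set of $\phi|_{\Sigma_t}$, we also have
$$|\kappa|\,|\nabla^{\Sigma_t}\phi|\le|\nabla^2\phi|+|A||\nabla\phi|\quad\text{on }\Gamma .$$
Integrating (19) in $s$ with the coarea formula, we obtain
$$\int_{\Sigma_t}\phi G\le\sum_{\ell\subset\partial\Sigma_t}\phi|_\ell\Big(2\pi-\int_\ell\kappa\Big)+C\int_{\Sigma_t}\big(|\nabla\phi|+|\nabla^2\phi|\big)(1+|A|).$$
Now integrate in $t$ and use (14). For a fixed point $x_0\in\partial\widetilde D$,
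$$\int_{\widetilde D}\phi\,G|\alpha|\le\mathcal B\sum_z\phi(z\cdot x_0)+C\int_{\widetilde D}\big(|\nabla\phi|+|\nabla^2\phi|\big)\big(|\alpha|+|\nabla\alpha|\big).$$
Since $G|\alpha|\in L^1(D)$, letting $N\to\infty$ and using (18) proves (17).

### Step 3. The term at infinity

Near infinity, apply Gram–Schmidt to $n,\partial_1,\partial_2$. This gives an orthonormal frame $\mathbf e_3=n,\ \mathbf e_1,\ \mathbf e_2$ with $\mathbf e_i=\partial_i+O_1(r^{-q})$. Let $W$ be the part of $\nabla_{\mathbf e_1}\mathbf e_1+\nabla_{\mathbf e_2}\mathbf e_2$ tangent to the leaves.

Write the unit tangent of $C_t$ as $\tau=\cos\vartheta\,\mathbf e_1+\sin\vartheta\,\mathbf e_2$, with outward conormal $\nu_t=\sin\vartheta\,\mathbf e_1-\cos\vartheta\,\mathbf e_2$. Then
$$\kappa=\vartheta'+\langle\nabla_\tau \mathbf e_1,\mathbf e_2\rangle=\vartheta'-\langle W,\nu_t\rangle .$$
The angle $\vartheta$ increases by $2\pi$ around $C_t$. The field $W$ is tangent to the top and bottom of the cylinder. The coarea formula on the lateral boundary therefore gives
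$$\mathcal B=\int_{\partial D}|\alpha|\langle W,\nu\rangle .$$

Since $\alpha$ is closed, $\nabla|\alpha|-(\operatorname{div}\alpha)n=|\alpha|\big(\nabla_nn-(\operatorname{div}n)n\big)$. Hence $Y+|\alpha|W=|\alpha|\sum_i\nabla_{\mathbf e_i}\mathbf e_i+\Pi(\alpha)$. By (16) and (17),
$$\int_D\mathfrak e\le2\int_{\partial D}\Big\langle|\alpha|\sum_{i=1}^3\nabla_{\mathbf e_i}\mathbf e_i+\Pi(\alpha),\ \nu\Big\rangle .\tag{20}$$

The first term is the usual frame expression for the energy (cf. [B]). Indeed, orthonormality gives
$$\mathbf e_i=\partial_i+\big(-\tfrac12(g_{ij}-\delta_{ij})+b_{ij}\big)\partial_j+O_1(r^{-2q}),$$
with $b_{ij}$ antisymmetric. Therefore
$$\Big(\sum_i\nabla_{\mathbf e_i}\mathbf e_i\Big)^j=\tfrac12(\partial_ig_{ij}-\partial_jg_{ii})+\partial_ib_{ij}+O(r^{-1-2q}).$$
The field $\partial_ib_{ij}$ has zero Euclidean flux through closed surfaces. Also $|\alpha|=1+O(r^{-q})$ and $\Pi(\alpha)^j=\Pi_{3j}+O(r^{-1-2q})$.

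The errors contribute $O(L^{1-2q})$ to (20). Since $\mu,J\in L^1$, the ADM integrals may be evaluated on the surfaces $\partial D$. So the right side of (20) tends to $16\pi(E+P_3)$ as $L\to\infty$. The left side tends to $\mathcal I(\alpha)+2\mathcal M(\alpha)$. This proves Proposition 4. ∎

## 5. Proofs of Theorems A and B

### 5.1. Theorem A without boundary

Approximate $(g,k)$ in $W^{1,p}_{\rm loc}\times L^p_{\rm loc}$ by smooth data that agree with it on $\mathcal E$. Propositions 3 and 4 give forms $\alpha_j$ with $[\alpha_j]\in V$ that satisfy (3) for the approximating data. They satisfy (7) and (8) with fixed end constants, so Lemma 2 applies.

The limit $\alpha$ satisfies (3) and has $[\alpha]\in V$. This proves (i). Note that $\alpha$ still satisfies (7) and (8) with end constants.

For (ii), suppose $K=0$. Choose the approximations $k_j$ to be trace-free, and work first with the smooth data. Let $\dot H^1\subset L^6$ be the completion of $C_c^\infty(M)$ in the Dirichlet norm, and put
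$$\mathcal H=\{\eta_h+dw:\ h\in V,\ w\in\dot H^1\}.$$
The $L^2$ norm of a closed form controls its class. So the $L^2$ norm on $\mathcal H$ is equivalent to $|h|+\|dw\|_{L^2}$.

The function $\Delta v$ has compact support. By the Riesz representation theorem, there is $\beta\in\mathcal H$ with
$$\int\langle\beta,\eta_h+dw\rangle=-\int\langle dv,\eta_h\rangle+\int w\,\Delta v\qquad\text{for all }h\in V,\ w\in \dot H^1 .$$
Then $\alpha=dv+\beta$ is harmonic, and $\int\langle\alpha,\eta_h\rangle=0$ for all $h\in V$. For $h=[S]$ this integral is the flux through $S$. A spherical leaf has positive flux, so $\alpha$ has no spherical leaf.

On $\mathcal E$ we have $\beta=dw$ with $w$ harmonic and in $L^6$, so $w\to0$ at infinity. The $L^2$ bound on $\beta$ is uniform along the approximation. Lemma 1, Proposition 4 and Lemma 2 now produce a zero-flux form satisfying (3) for the original data.

For uniqueness, write the difference of two such forms as $\beta=\eta_h+dw$. On $\mathcal E$, the function $w$ is harmonic and of order $r^{1-q}$. By the weighted theory, after subtracting a constant we have $w=O_1(r^{-3/4})$. Integration by parts and the flux condition give
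$$\int|\beta|^2=\int\langle\beta,\eta_h\rangle+\int\langle\beta,dw\rangle=0.$$
Linearity in $a$ follows from the same uniqueness argument.

### 5.2. Theorem A with boundary

*The fill-in.* Let $\Sigma$ be a component of $\partial M$, with sign $\sigma$, induced metric $g_\Sigma$ and Gauss curvature $G_\Sigma$. Fix $c>0$ with $2c\ge\max|G_\Sigma|$. For large $\lambda$, solve
$$y'=2\lambda y+y^2,\qquad y(0)=c/\lambda .$$
The solution blows up at a finite time $t_*$, and it satisfies $y\ge(c/\lambda)e^{2\lambda t}$.

Attach $\Sigma\times[0,t_*+1]$ to $M$ along $t=0$, with the metric $g_-=dt^2+e^{-2\lambda t}g_\Sigma$. Cap the other end with a handlebody, and extend $g_-$ smoothly over it in any way.

Choose a constant $f_*>\lambda+y(0)$ with $R+6f_*^2\ge0$ on this fill-in. Let $f=\min(\lambda+y,f_*)$ for $t<t_*$, and let $f=f_*$ on the rest of the fill-in. Then $f$ is Lipschitz. Put $k_-=-\sigma fg_-$, so that
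$$\mu=\tfrac12R+3f^2,\qquad|J|=2|df| .$$
Where $f=f_*$ we have $\mu\ge|J|$ a.e. Where $f=\lambda+y$,
$$\mu-|J|=e^{2\lambda t}G_\Sigma-3\lambda^2+3(\lambda+y)^2-2y'=e^{2\lambda t}G_\Sigma+2\lambda y+y^2\ge0 .$$

On $\Sigma$ we have $H_-=2\lambda$, $\Pi_-=2\sigma(\lambda+c/\lambda)g_-$ and $\Pi_+(\nu,\nu)=-\operatorname{tr}_\Sigma k$. The tangential part of $\Pi_+(\nu,\cdot)$ does not depend on $\lambda$. Therefore
$$|(\Pi_--\Pi_+)(\nu,\cdot)|=2\lambda+\sigma\operatorname{tr}_\Sigma k+O(\lambda^{-1}).$$
So the corner term (2) is at least $-\int_\Sigma(\theta+C/\lambda)|\alpha|$.

Fill in every boundary component in this way and apply §5.1. Discarding the nonnegative contributions of the fill-ins, we obtain spacetime harmonic forms $\alpha_\lambda$ on $M$ with
$$16\pi(E+P_3)\ge\mathcal I(\alpha_\lambda)+2\mathcal M(\alpha_\lambda)-2\int_{\partial M}(\theta+C/\lambda)|\alpha_\lambda| .\tag{21}$$
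Here $\mathcal I$ and $\mathcal M$ are taken over $M$ only. The constants in (7) and (8) are end constants, so the $\alpha_\lambda$ are bounded in $W^{1,p}_{\rm loc}(\operatorname{int}M)$.

*The limit at the boundary.* Put $\psi_\lambda=|\alpha_\lambda|^{1/2}$. Regularizing by $(|\alpha_\lambda|+\delta)^{1/2}$ shows that $\psi_\lambda\in W^{1,2}$ near $\partial M$, with
$$2|\nabla\psi_\lambda|\le\frac{|\nabla\alpha_\lambda+|\alpha_\lambda|k|}{|\alpha_\lambda|^{1/2}}+|k|\psi_\lambda .\tag{22}$$
Let $\partial_sM$ be the surface at distance $s$ from $\partial M$. Apply Gronwall's inequality and Cauchy–Schwarz along normal geodesics. For small $d>0$ this gives
$$\sup_{0\le s\le d}\int_{\partial_sM}\psi_\lambda^2\le C\int_{\partial_dM}\psi_\lambda^2+Cd\,\mathcal I(\alpha_\lambda)\le C_d+Cd\,\mathcal I(\alpha_\lambda),\tag{23}$$
with $C$ independent of $d$ and $\lambda$, and $C_d$ independent of $\lambda$.

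Estimate (23) controls the boundary term in (21) and the part of $\mathcal M$ supported in the collar. The interior estimates control the rest of $\mathcal M$. Hence $\mathcal I(\alpha_\lambda)\le C_d+Cd\,\mathcal I(\alpha_\lambda)$. Each $\mathcal I(\alpha_\lambda)$ is finite by (21), so choosing $d$ small bounds it uniformly.

By (22) and (23), the $\psi_\lambda$ are bounded in $W^{1,2}$ of the collar. A subsequence converges weakly there, and strongly in $L^2$ of the collar and of $\partial M$. Together with Lemma 2, this lets us pass to the limit in (21) and obtain (3). The limit again satisfies (7) and (8) with end constants. This completes the proof of Theorem A. ∎

### 5.3. Proof of Theorem B

We use a slowly growing potential of the kind familiar from Gromov's $\mu$-bubbles and from [LUY].

Let $d=\operatorname{dist}(\cdot,M_0)$. By completeness, there are connected smooth domains $N_j\supset\{d\le j+2\}$ with $N_j\setminus\mathcal E$ compact. In the other asymptotically flat ends, take $\partial N_j$ to consist of large coordinate spheres, on which $\theta<0$. Put $k_j=k$ on those ends and on $M_0$.

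On each remaining component of $M\setminus M_0$, choose $\sigma=\pm1$ with $\sigma K\ge0$. Put $k_j=k+\sigma fg$ there, where
$$f=\begin{cases}d/j,&0\le d\le1,\\ \min\{(j+1-d)^{-1},F_j\},&1\le d<j+1,\\ F_j,&d\ge j+1.\end{cases}$$
Choose the constant $F_j\ge1$ so large that, on the corresponding part of $\partial N_j$,
$$\theta:=H-\sigma\operatorname{tr}_{\partial N_j}k_j=H-\sigma\operatorname{tr}_{\partial N_j}k-2F_j\le0 .$$

The new densities satisfy
$$\mu_j=\mu+2\sigma fK+3f^2\ge\mu+3f^2,\qquad J_j=J-2\sigma\,df .$$
Moreover $|df|\le f^2$ a.e. on $\{d>1\}$, and $|df|\le1/j$ on $\{0<d<1\}$.

Apply Theorem A to $(N_j,g,k_j)$. It gives forms $\alpha_j$ with
$$16\pi(E+P_3)\ge\int_{N_j}\frac{|\nabla\alpha_j+|\alpha_j|k_j|^2}{|\alpha_j|}+2\int_{N_j}\big(\mu|\alpha_j|+\langle J,\alpha_j\rangle\big)-\frac4j\int_{\{0<d<1\}}|\alpha_j| .$$
We have $k_j-k\to0$ locally uniformly, and (7) and (8) hold with fixed constants. So Lemma 2 applies, and the last term tends to zero.

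Split the middle term with a cutoff that equals $1$ on $M_0$ and is supported in $\{d<1\}$. The inner part converges by Lemma 2. The outer part has nonnegative integrand, so Fatou's lemma applies to it. This proves Theorem B. ∎

## 6. Proof of Theorem C

We use Misner's wormholes [Ms]. Fix $0<\rho<\frac14$. Put $p_\pm=\pm e_3$, let $B_\pm$ be the open balls of radius $\rho$ about $p_\pm$, and set
$$X=\mathbb R^3\setminus(B_+\cup B_-),\qquad s(x)=|x-p_+|^{-1}+|x-p_-|^{-1}.$$
Let $x\mapsto\bar x$ be the reflection in $\{x^3=0\}$. Let $T$ be this reflection followed by inversion in $\partial B_+$. The conformal dilation of $T$ satisfies $|T'(x)|^{1/2}=\rho/|x-p_-|$.

The map $T^{\pm1}$ sends the exterior of $B_\mp$ into $\overline{B_\pm}$, and on $\overline{B_\pm}$ we have $|(T^{\pm1})'|^{1/2}\le\rho$. Hence $|(T^{\pm j})'|^{1/2}\le\rho^j/|x-p_\mp|$ on $X$ for $j\ge1$. The series of harmonic functions
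$$\Psi=\sum_{j\in\mathbb Z}|(T^j)'|^{1/2}$$
therefore converges near $X$. It is even in $x^3$ and satisfies
$$(\Psi\circ T)|T'|^{1/2}=\Psi,\qquad 1\le\Psi\le1+2\rho s\le5\ \text{ on }X .$$

Identify $x\in\partial B_-$ with $Tx=\bar x\in\partial B_+$. The metric $g_\rho=\Psi^4\delta$ descends to a smooth scalar-flat metric on the quotient $\mathbb R^3\#(S^1\times S^2)$. Its mass satisfies $0<m_\rho\le8\rho$. The reflection descends to an isometry that fixes the glued sphere pointwise.

Let $u$ be harmonic with $u=a\cdot x+O_2(r^{1-q})$, and assume $a_3\ne0$. Its odd part $u^o(x)=\frac12(u(x)-u(\bar x))$ is harmonic and vanishes on $\partial X$.

The function $\Psi u^o-a_3x^3$ is Euclidean harmonic on $X$, odd and sublinear. It therefore tends to zero at infinity. On $\partial X$ it is bounded by $2$, so the maximum principle gives
$$|\Psi u^o-a_3x^3|\le2\rho s .$$
Thus $u^o\to a_3x^3$ locally uniformly on $\mathbb R^3\setminus\{p_\pm\}$ as $\rho\to0$.

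Put $I=\int|\nabla^2u|^2/|\nabla u|$, which we may assume finite, and put $\psi=|\nabla u|^{1/2}$. Then $4\int|\nabla\psi|^2\le I$. For $e$ in the upper unit hemisphere and $t\ge\rho$, define
$$\psi_+(t)=\psi(p_++te),\qquad\psi_-(t)=\psi(p_-+t\bar e).$$
These two rays lie in $X$, and they meet on the glued sphere.

Fix $d=|a_3|/100$ and take $\rho<d$. Since $\Psi^2\le25$, integration along the two rays gives
$$2|u^o(p_++de)|\le25\sum_\pm\int_\rho^d\psi_\pm^2\,dt\le100d+50\sum_\pm\int_\rho^\infty(\psi_\pm-1)^2dt .$$
We have $\psi_\pm-1=O(t^{-q})$ with $q>\frac12$. So Hardy's inequality gives, for almost every $e$,
$$\int_\rho^\infty(\psi_\pm-1)^2dt\le4\int_\rho^\infty t^2(\psi_\pm')^2dt .$$

Average over $e$, and use that $g_\rho$ is uniformly equivalent to $\delta$ on $X$. Since $x^3\ge1$ at $p_++de$, we obtain
$$2|a_3|-o(1)\le|a_3|+CI\qquad(\rho\to0),$$
with a universal constant $C$. Hence $\liminf I\ge|a_3|/C$. ∎
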